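# Thresholds and Convergent Double Extrapolation for the Baseball Diagram and Multi-loop Two-point Integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how sector integrals of massive two-point diagrams depend on the regulator $\varrho$ in the Feynman prescription, at any loop order. Each face of a sector produces at most one real threshold, given by a maximum-flow problem. Away from these points the $\varrho$-expansion is a convergent Taylor series. For almost all masses, each of the points is a true singularity with an explicit exponent. The equal-mass 3-loop "baseball" integral $\mathcal I_{51234}$ is degenerate, and we treat it separately. It has exactly fourteen real thresholds, and we give its exponents at all of them. Its double extrapolation in $\varrho$ and $\varepsilon$ can then be made linear, and we prove that this converges faster than any geometric rate for every real $s$.

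## 1. Introduction and Background

Precise predictions in particle physics need multi-loop integrals above threshold, where the integrand is singular both on the boundary and inside the domain. De Doncker, Yuasa, Ishikawa and Kato [1] handle both kinds of singularity by extrapolation. For the most divergent sector $\mathcal I_{51234}$ of the baseball diagram, they compute four Laurent coefficients in the dimensional regulator $\varepsilon$. Above threshold they sample at finite $\varrho$ and use Wynn's nonlinear algorithm, because the form of the $\varrho$-expansion is not known. Their errors are estimated from successive differences.

An $L$-loop two-point integral with $N$ lines has, up to a prefactor, the Feynman-parameter integrand

$$U^{-\nu/2}(G-i\varrho)^{-\lambda},\qquad G=M-sR,\qquad M=\sum_e m_e^2x_e,\qquad R=W/U. \tag{1}$$

Here $U,W$ are the graph polynomials, $s$ is the squared momentum, $\nu=4-2\varepsilon$ and $\lambda=N-\nu L/2$. We assume positive masses, two distinct external vertices, and a connected graph without bridges.

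Sector decomposition introduces thresholds that the full diagram lacks. In [2] these are called pseudo-thresholds. One is found at $s=8m^2$, and the more complicated ones at order $\varepsilon$ are left for further study. Jones, Maître and Olsson [3, §2.5] show by example that they complicate contour deformation. Recent alternatives to extrapolation include positive integrands [4], Stieltjes bounds [5] and differential equations [6]. We know of no classification of the thresholds of a sector, and of no convergence proof for the double extrapolation of [1].

This paper supplies both. Several ingredients are classical:

- the electrical analogy [7] and the concavity of effective resistance [8];
- Landau's exponent at a simple pinch of a full diagram [9, 10];
- stationary phase [11] and generalized Richardson extrapolation [12].

Convex geometry is applied to Landau singularities of full graphs in [13].

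Section 2 defines the integrals. Section 3 treats thresholds, $\varrho$-expansions and extrapolation for general graphs. Section 4 gives the results for $\mathcal I_{51234}$, and Section 5 concludes.

## 2. Baseball integral

The sector $\mathcal I_{51234}$ has unit masses and parameters

$$(x_1,\dots,x_6)=(t,\ tu,\ tuv,\ tuvw,\ z,\ 1-z).$$

The diagram has two parallel branches. One is line 5 in series with the bubble $(3,4)$, and the other is line 6 in series with the bubble $(1,2)$. With $A=tuvw/(1+w)$ and $B=tu/(1+u)$, the polynomials $f,q$ of [1] factor:

$$f=(1+u)(1+w)(1+A+B),\qquad R=\frac qf=\frac{(z+A)(1-z+B)}{1+A+B}.$$

The regulated integral is

$$J(s,\varepsilon,\varrho)=\int_{[0,1]^5}dz\,dt\,du\,dv\,dw\;t^{-1+2\varepsilon}u^{\varepsilon}v^{-1+\varepsilon}f^{-2+\varepsilon}(G-i\varrho)^{-3\varepsilon}. \tag{2}$$

For a general graph we use Hepp sectors $x_1\ge\dots\ge x_N$, with $x_1=1$ and $x_j=t_1\cdots t_{j-1}$. The standard factorization [14] gives

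$$J(s,\varepsilon,\varrho)=\int_{[0,1]^{N-1}}dt\,\prod_j t_j^{\omega_j-1}f^{-\nu/2}(G-i\varrho)^{-\lambda},\qquad \omega_j=N-j-\frac{\nu L_j}{2}, \tag{3}$$

where $L_j$ counts the loops formed by lines $j+1,\dots,N$.

In both (2) and (3):

- $f>0$, and $f$ and $G$ are analytic on the closed cube.
- The powers $t_j^{\omega_j-1}$ are continued meromorphically in $\varepsilon$ as distributions.
- The cube maps onto a convex polytope $P$ in $x$-space. Each open face of the cube maps submersively onto an open face of $P$.

We write
$$I(s,\varepsilon)=\lim_{\varrho\downarrow0}J=\sum_{k\ge\kappa}C_k(s)\,\varepsilon^k,$$
with $\kappa=-2$ for (2). A *critical zero* is a zero of $G$ at which $\partial_jG=0$ for every coordinate with $0<t_j<1$.

## 3. Methods

### 3.1 Location of the thresholds

The function $R$ is the effective resistance between the external vertices when line $e$ has resistance $x_e$. By Thomson's principle,

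$$R(x)=\min_{\iota}\sum_e x_e\iota_e^2, \tag{4}$$

where $\iota$ runs over unit flows. Removing directed cycles allows us to assume $|\iota_e|\le1$. Hence $R$ is continuous and concave on the closed orthant, and $G$ is convex for $s\ge0$.

Let $p_e=\sqrt s\,\iota_e$ be the minimizing currents. Along any face, and wherever $U>0$,

$$dG=\sum_e(m_e^2-p_e^2)\,dx_e,\qquad d^2G=2\sum_e x_e\,(dp_e)^2. \tag{5}$$

The first formula follows from stationarity in (4). For the second, differentiate Kirchhoff's law $\sum x_ep_e\phi_e=0$, valid for every circulation $\phi$, and then take $\phi=dp$.

For each face $F$ of $P$ with $R\not\equiv0$, put $s_F=\min_{\overline F}M/R$. Let $\mathcal T$ be the set of these numbers.

**Theorem 1.** *The following hold for all positive masses.*

*(a) For real $s$, a critical zero exists if and only if $s\in\mathcal T$.*

*(b) The faces of a Hepp sector correspond to the nonempty sets $S\subset\{1,\dots,N\}$, so $|\mathcal T|<2^N$. The number $\sqrt{s_F}$ is the largest value of a flow $p$ between the external vertices subject to*

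$$\sum_{e\le j}p_e^2\le\sum_{e\le j}m_e^2\qquad(j\in S). \tag{6}$$

*(c) For real $s\notin\mathcal T$, the integral $J$ extends holomorphically in $(s,\varrho)$ to a neighbourhood of $(s,0)$. The neighbourhood is independent of $\varepsilon$, and no new poles in $\varepsilon$ arise.*

*Proof.* (a) For $s\le0$ there are no zeros. For $s>0$, a critical zero maps to a stationary point of $G$ on an open face $F$. By convexity this point is a minimum on $\overline F$. The minimum value is zero, so $s=s_F$. Conversely, the minimum defining $s_F$ is attained in some open subface, and the preimage of that point consists of critical zeros.

(b) The $j$th vertex of $P$ consists of $j$ ones followed by zeros. We have $s\le s_F$ exactly when
$$\max_{x\in\overline F}\min_\iota\sum_e x_e(s\iota_e^2-m_e^2)\le0 .$$
The sum is linear in $x$ and convex in $\iota$, and both range over compact convex sets. The minimax theorem therefore exchanges the two operations. Testing the vertices of $F$ gives (6).

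(c) Use the usual deformation [15], $\tilde t=t-i\zeta X$ with $X_j=t_j(1-t_j)\partial_jG$. Put $\Delta=\sum X_j\partial_jG\ge|X|^2$. For small $\zeta>0$,
$$\operatorname{Im}G(\tilde t)=-\zeta\Delta+O(\zeta^2|X|^2)\le-\zeta\Delta/2 .$$
Where $\Delta=0$ we have $\tilde t=t$, and $G\ne0$ by (a). Thus $G(\tilde t)$ lies in a compact subset of the closed lower half-plane that omits $0$.

On this fixed contour, the integrand is $\prod t_j^{\omega_j-1}$ times a smooth function that is holomorphic in $\varepsilon$ and in $(s,\varrho)$ near $(s,0)$. Cauchy's theorem identifies the integral with $J$ when $\operatorname{Re}\varepsilon$ is large, $\varrho>0$, and the change in $s$ is small compared with $\varrho$. Analytic continuation completes the proof. ∎

Without sectors, the constraints in (6) would be $|p_e|\le m_e$, and the max-flow min-cut theorem would give the normal thresholds. Pseudo-thresholds arise because a sector pools the capacities of its lines.

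### 3.2 Expansion in $\varrho$ at a threshold

Consider a component $Z$ of the set of critical zeros. We call it *simple* if the cube coordinates near $Z$ split as follows.

- **Linear variables** $\xi_1,\dots,\xi_l\ge0$. These are distances from faces on which the weight is smooth and nonzero. The inward slopes $c_i=\partial G/\partial\xi_i$ are nonzero on $Z$.
- **Quadratic variables** $y$, $n_y$ in number, also with smooth nonzero weight. They have zero slope and a positive definite Hessian $H$. Locally they range over a product $Y$ of lines and half-lines.
- **Possibly a scaling variable** $r\ge0$ with weight $r^{\omega-1}$, together with **spectator variables** ranging over a cube $Q$. Neither $G$ nor $R$ depends on the spectators at $r=0$. The slope $c=\partial_rG|_Z$ has no critical zero on $Q$. If $Y$ has a boundary, $c$ has no zero at all.

Thus $Z=\{\xi=0,\ y=0,\ r=0\}$. We put $\omega=0$ if $r$ is absent. Let $\sigma$ denote all the weight factors on $Z$ other than $r^{\omega-1}$.

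**Lemma 2.** *Let $\beta=l+n_y/2+\omega$ and $\alpha=\beta-\lambda$, and suppose that $\alpha$ depends on $\varepsilon$. As $\varrho\downarrow0$, a neighbourhood of a simple component contributes to $J$ the asymptotic series*

$$\sum_{k\ge0}a_k\varrho^k+\sum_{k\ge0}b_k(-i\varrho)^{\alpha+k}. \tag{7}$$

*If $Y$ has a boundary, $\alpha+k$ is replaced by $\alpha+k/2$. The leading coefficient is*

$$b_0=\frac{\Gamma(-\alpha)}{\Gamma(\lambda)}\;\frac{\int_Ye^{-H(y,y)/2}\,dy}{c_1\cdots c_l}\;\Gamma(\omega)\int_Q\sigma\,(c-i0)^{-\omega}. \tag{8}$$

*If $r$ is absent, the last two factors are replaced by $\sigma$. Regions without critical zeros contribute only nonnegative integer powers. The expansions are uniform on compact sets of $\varepsilon$ that avoid a discrete set.*

*The same statements hold for $J(s+i\eta,\varepsilon,0)$ as $\eta\downarrow0$, with $b_0$ multiplied by $(R|_Z)^\alpha$.*

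*Proof.* Take a smooth partition of unity. Patches on which $G\neq0$ give Taylor series. On the others use
$$(G-i\varrho)^{-\lambda}=\frac{e^{i\pi\lambda/2}}{\Gamma(\lambda)}\int_0^\infty\tau^{\lambda-1}e^{-\varrho\tau}e^{-i\tau G}\,d\tau,$$
continued in $\lambda$ at $\tau=0$. Let $E(\tau)$ be the weighted integral of $e^{-i\tau G}$ over a patch.

A term $(i\tau)^{-\beta}$ in the large-$\tau$ expansion of $E$ contributes $\Gamma(-\alpha)(-i\varrho)^\alpha/\Gamma(\lambda)$ plus an entire function of $\varrho$. A remainder of sufficiently high order in $1/\tau$ contributes a function with any prescribed number of derivatives at $\varrho=0$. So it suffices to expand $E$. Near a noncritical zero, integration by parts in an interior variable gives $E=O(\tau^{-\infty})$.

Near $Z$, integration by parts in $\xi_i$ gives a series in $1/\tau$ starting with $(i\tau c_i)^{-1}$, and restricts the phase to $\xi_i=0$. There are then two kinds of patch.

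*Patches with $c\ne0$, or without $r$.* If $r$ is present, take $|G-G|_{r=0}|$ as a coordinate in its place. Integration gives $\Gamma(\omega)\,(i\tau(c-i0))^{-\omega}$ times a series in $1/\tau$. The remaining phase depends only on $y$. In polar coordinates on $Y$ it is the squared radius times a positive smooth function. Radial integration gives the powers $\tau^{-(n_y+k)/2}$, with leading term $(i\tau)^{-n_y/2}\int_Ye^{-H/2}$. Odd $k$ drop out if $Y$ has no boundary.

*Patches near a zero of $c$.* Here $Y$ has no boundary. Stationary phase in $y$, with the other variables as parameters, leaves a phase $r\tilde c$ with $\tilde c|_{r=0}=c$. Some interior spectator has $\partial c\ne0$, so $\tilde c$ can replace it as a coordinate. Integration over $\tilde c$ gives a rapidly decreasing function of $\tau r$. Rescaling $r\to r/\tau$ and applying Taylor's formula gives the powers $\tau^{-\omega-k}$. The leading coefficient follows from the distributional identity
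$$\int_0^\infty r^{\omega-1}e^{-irc}\,dr=\Gamma(\omega)\,(i(c-i0))^{-\omega}.$$

All these expansions hold to arbitrary order, together with their derivatives in the remaining variables. Pairing with the distributional weights costs only a fixed power of $\tau$, and so preserves them. This proves (7) and (8).

For the last statement, write $G-i\eta R=R\,(G/R-i\eta)$, noting that $R>0$ where $G=0$. Dividing $G$ by $R$ multiplies (8) by $R^\beta$, and the weight gains a factor $R^{-\lambda}$. ∎

In particular, $s$ is a singular point of $I$ whenever a leading noninteger power survives in the sum over components. We next show that this is the generic situation.

**Theorem 3.** *For almost all masses, the real singularities of a Hepp sector integral, at generic $\varepsilon$, are exactly the points of $\mathcal T$. Each point has a single component $Z$. It is simple, $Y$ has no boundary, $b_0\not\equiv0$, and*

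$$\alpha=\frac{\nu L'-h-1}{2},\qquad \alpha|_{\varepsilon=0}\ge\frac12. \tag{9}$$

*Here $h$ is the number of distinct positive values among the $x_e$ on $Z$, and $L'$ is the loop number after contracting the lines with $x_e=0$.*

*For the $N$-line banana graph with almost any masses $m_1<\dots<m_N$, the sector has $2^{N-1}$ singularities. The bound in Theorem 1(b) is therefore sharp within a factor of two.*

*Proof.* Fix an open face $F$. On it $x_1,\dots,x_k>0$, these parameters fall into $h$ runs of equal values, and the others vanish. By (5) and homogeneity, a point of $F$ is a critical zero exactly when
$$\sum_{e\in b}p_e^2=M_b:=\sum_{e\in b}m_e^2\qquad\text{for every run }b. \tag{10}$$
We discard five null sets of masses.

1. *Degenerate Hessians.* The left sides of (10) define a map from $F\times\mathbb R_{>0}$ to $\mathbb R^h$, and both spaces have dimension $h$. By (5), a null vector of the Hessian on $F$ has $dp=0$, so it lies in the kernel of the differential of this map. By Sard's theorem, for almost all $(M_b)$ every solution has a positive definite Hessian. Convexity makes the solution unique. Also $dx\mapsto dp$ injects into the cycle space of the contracted graph, so $h-1\le L'$.

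2. *Vanishing slopes.* If $j$ and $j+1$ lie in one run, then $t_j=1$ and $\partial_jG=x_j\sum(m_e^2-p_e^2)$, summed over the $e>j$ in that run. Varying the masses at fixed $(M_b)$ leaves $x$ and $p$ unchanged. So this slope is nonzero for almost all masses.

3. *Coinciding thresholds.* Near a nondegenerate solution, $s_F$ is smooth in the masses and $\partial s_F/\partial m_e^2=x_e/R(x)$. Solutions on different faces have different gradients. Their values therefore coincide only on a null set.

4. *Critical zeros of $c$.* If $k<N$, take $r=t_k$, with the later variables as spectators. The mass $m_{k+1}$ does not affect $Z$ or $s_F$, and it enters $c$ only through the additive constant $x_km_{k+1}^2$. A rational function that is regular on $Q$ has finitely many critical values on the faces of $Q$. So only finitely many values of $m_{k+1}^2$ give a critical zero.

5. *Vanishing of $b_0$.* At $\varepsilon=2$ the weight $\sigma$ is positive and integrable. The last integral in (8) is then holomorphic in $\operatorname{Im}m_{k+1}^2<0$, and behaves at infinity like a nonzero multiple of $(m_{k+1}^2)^{-\omega}$. The deformation in Theorem 1(c) continues it across every noncritical real value. Its real zeros are therefore countable. For all other values it is not identically zero in $\varepsilon$.

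Lemma 2 now applies with $l=k-h$, $n_y=h-1$ and $\omega=N-k-\nu(L-L')/2$. This gives the formula for $\alpha$. The contracted graph has no bridges, so $L'\ge1$ and $\alpha$ depends on $\varepsilon$. Moreover $\alpha|_{\varepsilon=0}\ge(3L'-2)/2\ge1/2$.

For the banana, $1/R=\sum1/x_e$. On the face where each run $b$ has the positive value $x_b$,
$$\frac MR=\Big(\sum_b M_bx_b\Big)\Big(\sum_b\frac{|b|}{x_b}\Big).$$
The minimum is at $x_b\propto(|b|/M_b)^{1/2}$, which decreases strictly from one run to the next. Hence each of the $2^{N-1}$ divisions into runs has a critical zero, at $s=(\sum_b\sqrt{|b|M_b})^2$. These values are distinct by step 3. ∎

Formula (9) has the form of Landau's exponent, with each run counting as one line.

### 3.3 Linear double extrapolation

Suppose that $s\notin\mathcal T$, or that $J$ has an expansion made of finitely many series (7) with $\alpha|_{\varepsilon=0}>0$. List the exponents other than $0$ as $\alpha_1(\varepsilon),\alpha_2(\varepsilon),\dots$, ordered by their values at $\varepsilon=0$. For $s\notin\mathcal T$ these are $\alpha_k=k$.

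Choose $\varepsilon_*>0$ so that $\varepsilon^{-\kappa}J$ is holomorphic and $\operatorname{Re}\alpha_k>0$ on $|\varepsilon|\le\varepsilon_*$. The circle $|\varepsilon|=\varepsilon_*$ must also avoid the discrete set of Lemma 2.

Take $\varrho_j=\varrho_0\theta^j$ with $0<\theta<1$. Take $\varepsilon_*>\varepsilon_0>\varepsilon_1>\dots$, with ratios $\varepsilon_{\ell+1}/\varepsilon_\ell$ in a fixed interval $[\theta_1,\theta_2]\subset(0,1)$. This includes geometric and Bulirsch sequences. Define

$$\sum_{j=0}^n\gamma_{nj}X^j=\prod_{k=1}^n\frac{X-\theta^{\alpha_k}}{1-\theta^{\alpha_k}},\qquad \Phi_n(\varepsilon)=\varepsilon^{-\kappa}\sum_{j=0}^n\gamma_{nj}(\varepsilon)\,J(s,\varepsilon,\varrho_j).$$

Let $\widehat C_k$ be the coefficient of $\varepsilon^{k-\kappa}$ in the polynomial that interpolates $\Phi_n$ at $\varepsilon_0,\dots,\varepsilon_n$. It is a linear combination of $(n+1)^2$ integrals.

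**Theorem 4.** *Suppose that each value $\varepsilon_\ell^{-\kappa}J(s,\varepsilon_\ell,\varrho_j)$ is computed with error at most $\delta$. Then, with $K$ independent of $n$ and $\delta$,*

$$|\widehat C_k-C_k|\le K\,\varepsilon_n^{\kappa-k}\Big(\prod_{\ell=0}^n\frac{\varepsilon_\ell}{\varepsilon_*}+e_n+\delta\Big). \tag{11}$$

*Here $e_n=O(\theta^{\mu n})$ for every $\mu>0$. If $s\notin\mathcal T$, then $e_n\le K^{n+1}\theta^{n^2/2}$.*

*With exact data, the error therefore decreases faster than any geometric sequence. For $s\notin\mathcal T$ it is $O(e^{-an^2})$ for some $a>0$.*

*Proof.* As $\varrho\downarrow0$, the function $\varepsilon^{-\kappa}J$ converges uniformly on $|\varepsilon|=\varepsilon_*$. By the maximum principle it converges on the disc, to the holomorphic function $\Phi=\varepsilon^{-\kappa}I$.

Fix $\mu$. On the circle, $\varepsilon^{-\kappa}J-\Phi$ is a finite sum of powers $\varrho^{\alpha_k}$ plus a remainder $O(\varrho^\mu)$. The weights $\gamma_{nj}$ sum to one, and for large $n$ they annihilate these powers. As in [12, Ch. 1],
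$$|\Phi_n-\Phi|\le K\sum_j|\gamma_{nj}|\theta^{\mu j}\le K\prod_{k=1}^n\frac{\theta^\mu+|\theta^{\alpha_k}|}{1-|\theta^{\alpha_k}|}=O(\theta^{\mu n}),$$
because $\sum_k|\theta^{\alpha_k}|$ converges. The same product with $\mu=0$ bounds $\sum_j|\gamma_{nj}|$ uniformly in $n$ on the disc.

For $s\notin\mathcal T$, Theorem 1(c) bounds the Taylor remainder of degree $n$ by $K(K\varrho)^{n+1}$ on $0<\varrho\le\varrho_0$. The product with $\mu=n+1$ is $O(\theta^{n(n+1)/2})$.

The weights are holomorphic in $\varepsilon$, so both bounds on $\Phi_n-\Phi$ extend to the disc. They thus hold also at values of $\varepsilon$ where exponents collide. Let $e_n$ be the maximum of $|\Phi_n-\Phi|$ on the disc.

Now work on the circle $|\varepsilon|=\varepsilon_n$. Hermite's formula bounds the interpolation error for $\Phi$ by
$$K\prod_\ell\frac{\varepsilon_n+\varepsilon_\ell}{\varepsilon_*-\varepsilon_\ell}\le K'\prod_\ell\frac{\varepsilon_\ell}{\varepsilon_*}.$$
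The $i$th Lagrange basis polynomial is bounded there by
$$\prod_{\ell\ne i}\Big(1+\frac{\varepsilon_n}{\varepsilon_\ell}\Big)\frac{\varepsilon_\ell}{|\varepsilon_i-\varepsilon_\ell|}\le K\,\theta_2^{(n-i)(n-i+1)/2},$$
and these bounds have a bounded sum. The data therefore add an error $O(e_n+\delta)$. Cauchy's estimate gives (11). The last assertion follows from $\varepsilon_0\theta_1^n\le\varepsilon_n\le\varepsilon_0\theta_2^n$. ∎

## 4. Results for the baseball integral

Equal masses are not generic, so $\mathcal I_{51234}$ needs its own analysis. Two of its thresholds are defined implicitly:

$$s_a=4p^2,\qquad p=\sqrt{2-p^2}+\sqrt{2-(p-1)^2},\qquad 1<p<\sqrt2; \tag{12}$$

$$s_b=(p+p_1+p_2)^2,\qquad \frac1p=\frac1{p_1}+\frac1{2p_2},\qquad p_1^2=2-p^2,\qquad p_2^2=3-\frac{p^2}{2},\qquad 0<p<1. \tag{13}$$

Each equation has exactly one solution, by monotonicity. The values are $s_a\approx7.985$ and $s_b\approx12.994$.

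**Table 1.** Thresholds of $\mathcal I_{51234}$. The entry "int" means $z=(1+B-A)/2$, and a dot marks a spectator. A star marks a quadratic variable at an endpoint; in those rows the exponents advance in steps of $1/2$.

| $s$ | $z$ | $(t,u,v,w)$ | Quadratic variables | $\alpha$ | Singular coefficient |
|---|---|---|---|---|---|
| $4$ | int | $(0,\cdot,\cdot,\cdot)$ | $z$ | $\frac12-\varepsilon$ | $C_{-1}$ |
| $4+2\sqrt3$ | int | $(1,\frac{\sqrt3-1}2,0,\cdot)$ | $z,u$ | $2-2\varepsilon$ | $C_0$ |
| $s_a$ | int | $(1,\frac{p_1}{p_2},1,p-1)$ | $z,u,w$ | $\frac72-3\varepsilon$ | $C_1$ |
| $8$ | int | $(1,1,0,\cdot)$ and $(1,0,\cdot,\cdot)$ | $z$ | $\frac52-2\varepsilon$ | $C_0$ |
| $9$ | $1$ | $(1,1,0,\cdot)$ | $t^*,u^*$ | $2-2\varepsilon$ | $C_0$ |
| $\frac{152+16\sqrt{34}}{25}$ | int | $(1,1,1,\frac{\sqrt{34}-3}5)$ | $z,w$ | $4-3\varepsilon$ | $C_1$ |
| $10$ | int | $(1,1,1,1)$ | $z$ | $\frac92-3\varepsilon$ | $C_1$ |
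| $\frac{32}3$ | int | $(1,1,1,0)$ | $z$ | $\frac92-3\varepsilon$ | $C_1$ |
| $6+4\sqrt2$ | $1$ | $(1,\frac1{\sqrt2},1,0)$ | $t^*,u,w^*$ | $\frac72-3\varepsilon$ | $C_1$ |
| $7+2\sqrt6$ | $1$ | $(\sqrt{2/3},1,1,0)$ | $t,w^*$ | $4-3\varepsilon$ | $C_1$ |
| $9+\frac{\sqrt{35}}2$ | $1$ | $(1,1,1,\frac{\sqrt{35}-5}{10})$ | $w$ | $\frac92-3\varepsilon$ | $C_1$ |
| $12$ | $1$ | $(1,1,1,0)$ | none | $5-3\varepsilon$ | $C_1$ |
| $s_b$ | $1$ | $(1,\frac{p_1}{p_2},1,1)$ | $u$ | $\frac92-3\varepsilon$ | $C_1$ |
| $\frac{40}3$ | $0$ and $1$ | $(1,1,1,1)$ | none | $5-3\varepsilon$ | $C_1$ |

**Theorem 5.** *The real singularities of $\mathcal I_{51234}$ are exactly the fourteen points of Table 1, and at each point the listed Laurent coefficient is singular. The $\varrho$-expansion has the form (7) with the listed $\alpha$. At $s=8$ it may contain in addition the powers $\varrho^{3-5\varepsilon/2+k/2}$, $k\ge0$.*

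*For every real $s$, the function $\varepsilon^2I(s,\varepsilon)$ is holomorphic in $|\varepsilon|<1/2$. Theorem 4 applies with any $\varepsilon_0<1/2$.*

*Proof.* **Step 1: the critical zeros.** Let $p=p_3+p_4$ and $p'=p_1+p_2$ be the currents in lines 5 and 6. Kirchhoff's laws give
$$\sqrt s=p+p',\qquad p_1=up_2,\qquad p_3=wp_4,\qquad p(z+A)=p'(1-z+B).$$
Put $x_0=1$. Let $p_0=p$ if $z>0$ and $p_0=p'$ if $z=0$, and set $D_i=p_i^2-1$.

Divide the positive members of $x_0\ge x_1\ge\dots\ge x_4$ into runs of equal values, written for example as $01|23|4$. By (5), a point is a critical zero exactly when the $D_i$ sum to zero over each run and, if $0<z<1$, also $p=p'$.

We first show that $x_3>0$ forces $v=1$. If $x_4=0$, then $D_3=-1$, so index 3 cannot form a run alone. If $x_4>0$ and $v<1$, the run conditions give $p_3=p_4=1$ and $D_0+D_1+D_2=0$. For $z>0$ this fails because $D_0=3$. For $z=0$ it fails because $p'<p_3$.

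*Case $0<z<1$.* If $0<t<1$, then $p=1$, all $D_i\le0$ and $D_1<0$, which is impossible. The patterns $01|23$ and $01|234$ require $p^2<2\le p_2^2$, contradicting $p_2<p$. The pattern $0|1$ has already been excluded with $t<1$. The remaining patterns, with $s=4p^2$, are:

| Pattern | Equation | Pattern | Equation |
|---|---|---|---|
| $0$ | $p^2=1$ | $0123$ | $3p^2/2=4$ |
| $01$ | $p^2=2$ | $01234$ | $2p^2=5$ |
| $012$ | $3p^2/2=3$ | $0123\vert4$ | $3p^2/2+(p-1)^2=4$ |
| $01\vert2$ | $p^2+(p-1)^2=2$ | $01\vert23\vert4$ | (12) |

In the last pattern, $p_1$ and $p_2$ are the two square roots in (12). All eight solutions lie on their faces, and they give the "int" rows of Table 1.

*Case $z=1$.* Here $R>0$ requires $x_2>0$, and $tp_1=p(1+A)$.

Suppose $x_4=0$. The patterns $0|12$, $01|2$, $0|1|2$ and $0|1|23$ force $t=1$ or $u=1$ where the pattern requires a strict inequality. The patterns $012$, $0123$, $0|123$ and $01|23$ give, respectively,
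$$(p^2,p_1^2,p_2^2)=(1,1,1),\quad(\tfrac43,\tfrac43,\tfrac43),\quad(1,\tfrac32,\tfrac32),\quad(1,1,2).$$
Thus $s=9$, $12$, $7+2\sqrt6$ and $6+4\sqrt2$.

Suppose $x_4>0$, so that $p_2\ge p_1>p$.

- If $w<1$, then $p_4=1<p$ and only $D_3$ is negative. This forces $0123|4$, with $p=1+w$, $p_1=p_2=1+2w$ and $10w^2+10w=1$. Hence $s=9+\sqrt{35}/2$.
- If $w=1$, then $01234$ gives $s=40/3$ and $01|234$ gives (13). The pattern $0|1|234$ contradicts $p_1>p$, and $0|1234$ gives $t=2/(\sqrt7-1)>1$.

*Case $z=0$.* Here $x_4>0$ and $p_4\ge p_3>p'>p_2\ge p_1$. If $w<1$, then $D_4=0$ and all other $D_i$ are negative, which is impossible. If $u<1$, then $D_0+D_1=0$ gives $p'>1$. But then $p_3=p'(1+B)/(tu)>3/2$, which is too large for $D_2+D_3+D_4=0$. The pattern $0|1234$ again gives $t>1$. Only $01234$ remains, with $s=40/3$.

**Step 2: the local forms.** The slopes are
$$\partial_zG=p'^2-p^2,\qquad t\partial_tG=-\sum_{i\ge1}x_iD_i,\qquad u\partial_uG=-\sum_{i\ge2}x_iD_i,$$
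$$v\partial_vG=-x_3D_3-x_4D_4,\qquad \partial_wG=-x_3D_4 .$$
Substitute the currents from Step 1. Apart from the scaling and spectator variables, the slopes that vanish are exactly those of the quadratic variables in Table 1.

The quadratic variables form a subset of $\{z,u,w\}$, or of $\{t,u,w\}$ when $z=1$. Their Hessian is the pullback of $d^2G$. Indeed, each nonzero mixed derivative $\partial_i\partial_jx$ equals $\partial_jx/t_i$, and so contributes only a multiple of a vanishing slope. The ratios $p_1/p_2=u$, $p_3/p_4=w$ and $p/p'$ determine these variables with nonzero Jacobian. By (5), the Hessian is positive definite.

At $s=4$ the scaling variable is $t$, and
$$c=1+u+uv+uvw-\frac{u}{1+u}-\frac{uvw}{1+w}>0 .$$
On the components with $v=0$ it is $v$, and
$$c=tu\Big(1+w-\frac{p^2w}{1+w}\Big)>0,$$
since $p^2\le2$. Thus every component is simple, except the one with $u=0$ at $s=8$. Lemma 2 gives the listed exponents.

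**Step 3: the component $z=1/2$, $t=1$, $u=0$.** Integrating over the linear variable $t$ and the quadratic variable $z$ gives $\tau^{-3/2}$ times a series in $1/\tau$. It leaves the phase $u\psi$, where
$$\psi=\frac{u-1}{1+u}+v\,\frac{1+w^2}{1+w}.$$
The slope $c=\psi|_{u=0}$ is negative except at the corners $(v,w)=(1,0)$ and $(1,1)$. Away from these corners Lemma 2 applies, with $\alpha=5/2-2\varepsilon$.

Let $v',w'\ge0$ be the distances from a corner. The linear part of $\psi$ is $2u-v'-w'$ at the first corner and $2u-v'-w'/2$ at the second. Put $(u,v',w')=r(\hat u,\hat v,\hat w)$ with $\hat u+\hat v+\hat w=1$. The weight becomes $r^{2+\varepsilon}\hat u^\varepsilon$ times a smooth function, and the phase becomes $r^2\hat u\hat\psi$.

At $r=0$, the function $\hat\psi$ is linear, negative on the edge $\hat u=0$, and nonzero at the vertices of the triangle. In suitable local coordinates the phase is therefore $\pm r^2$, or $r^2\hat\psi$ with $\hat\psi$ two-sided, or $-r^2\hat u$.

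The first two forms give the powers $\tau^{-(3+\varepsilon+k)/2}$, as in Lemma 2. For the third, the powers $\tau^{-\zeta}$ are given by the poles of the Mellin transform $\int r^{2+\varepsilon-2\zeta}\hat u^{\varepsilon-\zeta}\varphi$, where $\varphi$ is the smooth amplitude [11, Ch. 7]. These poles are $\zeta=(3+\varepsilon+k)/2$ and $\zeta=1+\varepsilon+k$. Adding $3/2-3\varepsilon$ gives the stated exponents.

For $|\varepsilon|<1/2$ the first pole is $1+\varepsilon$. Its coefficient is still given by (8), since $|c|^{-1-\varepsilon}$ is integrable at the corners.

**Step 4: no singularity cancels.** For the twelve thresholds with a single component, (8) is visibly nonzero.

At $s=8$, omit from (8) the common factor $\Gamma(-\alpha)/\Gamma(\lambda)$.

- On the component $v=0$, the inward slopes in $t$ and $u$ are $-1$ and $-1/2$. The factor $\Gamma(\varepsilon)$ gives a pole at $\varepsilon=0$ with positive residue.
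- On the component $u=0$, the inward slope in $t$ is $-1$. The pole comes from $v^{-1+\varepsilon}$ at $v=0$, where $c=-1$, so its residue is again positive.

At $s=40/3$, the two vertices have the same $\sigma$ and the same $R$. Their inward slopes in $(z,t,u,v,w)$ are
$$\big(-\tfrac{20}3,\tfrac16,-\tfrac{17}{24},-\tfrac{19}{12},-\tfrac{19}{24}\big)\quad\text{and}\quad\big(-\tfrac{20}3,\tfrac16,\tfrac{23}{24},\tfrac74,\tfrac78\big).$$
The two products differ in modulus, so the contributions do not cancel.

The expansions are uniform on a small circle around $\varepsilon=0$, so Laurent coefficients may be taken term by term. In (8), $1/\Gamma(3\varepsilon)$ has a simple zero. The factor $\Gamma(\omega)\int_Q$ has a double pole at $s=4$, a simple pole at $s=4+2\sqrt3$, $8$ and $9$, and is absent otherwise. Hence $C_{-1}$, $C_0$ or $C_1$, respectively, contains a nonzero term $\eta^{\alpha(0)}$. If $\alpha(0)$ is an integer, the pole of $\Gamma(-\alpha)$ turns this term into $\eta^{\alpha(0)}\log\eta$. In either case the coefficient is singular.

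Finally, $\varepsilon^2J$ is holomorphic for $\operatorname{Re}\varepsilon>-1/2$, and every nonzero exponent has positive real part for $|\varepsilon|<1/2$. So $\varepsilon_*$ can be taken arbitrarily close to $1/2$, and the remaining assertions follow from Theorem 4 and its proof. ∎

Of the fourteen points, only $4$ and $9$ are normal thresholds of the diagram. The sample point $s=10$, used in [1] for the subtraction term $I_{00}$, is a threshold of the full sector.

Theorem 5 also sheds light on the digits lost at $s=4$ in [1, Table 1], where the subtraction terms are extrapolated separately. At that point $G|_{t=0}=(1-2z)^2$, so
$$\varepsilon^2I_{00}=\frac1{2(1-6\varepsilon)}\int_0^1\!\!\int_0^1u^\varepsilon\,[(1+u)(1+w)]^{-2+\varepsilon}\,du\,dw .$$
This gives the coefficient $C_{-1}=1-\frac12\log2=0.653426\ldots$ of $I_{00}$, in agreement with that table. The pole at $\varepsilon=1/6$ makes the coefficients grow like $6^k$. By Theorem 5 it cancels in the sum. Extrapolating the sum raises the radius of analyticity from $1/6$ to at least $1/2$.

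## 5. Conclusions

Convexity reduces the real thresholds of a massive two-point sector integral to finitely many flow problems. The $\varrho$-expansion is now known away from thresholds for all masses, and at thresholds for almost all masses. For the equal-mass baseball sector it is known at every real $s$. In all these cases a linear double extrapolation converges, with the error bound (11).

Three limitations remain. We have not classified the exponents at degenerate thresholds of other graphs. The expansions at thresholds are proved only as asymptotic series, which suffices for Theorem 4. Finally, (11) accounts for the quadrature error $\delta$ but not for the cost of attaining it, and we report no numerical experiments or timings.
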